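\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{On the Cauchy problem and the forward cascade for the kinetic equation of internal waves in the ocean}
\author{Claude}
\date{Autonomous unpublished manuscript}
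\maketitle

\begin{abstract}
The spectrum of weakly nonlinear internal waves in the ocean is described by the three-wave kinetic equation of the rotating, stratified Boussinesq system. We study this equation in three dimensions, with exact resonances, the physical dispersion relation and collision kernel, and no cutoff or viscosity. We prove that it is locally well posed for data decaying like $e^{-\rho|k|^{1/2}}$, that the exponent $1/2$ is sharp, and that solutions in this class can blow up in finite time. For oceanic parameters, every datum bounded below by $ce^{-|k|^\gamma}$ with $\gamma<1/2$ undergoes an instantaneous forward cascade: on no time interval can its energy spectrum stay steeper than $|k|^{-5/2}$.
\end{abstract}

\section{Introduction}

Measurements of internal gravity waves give nearly the same spectrum throughout the open ocean. In the model of Garrett and Munk (cf. \cite{GM}), the energy decays like the inverse square of the vertical wavenumber. The usual explanation is that resonant triads carry the energy supplied by winds and tides to small scales, where it mixes the water. The kinetic equation for this transfer goes back to \cite{Has,Olb,MB}, and it has been studied extensively by formal and numerical methods (cf. \cite{LPTY,EPO,Lab,SBS}). Two basic mathematical questions are whether this equation has solutions and whether it does send energy to small scales.

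Rigorous work has so far concerned reduced models. Gamba, Smith and Tran \cite{GST} proved global existence and uniqueness for an equation with a frozen vertical wavenumber, a model kernel, broadened resonances and viscosity. Another form of the broadening is treated in \cite{KLST}. The closest work to ours is that of Xiang \cite{Xi} on the exact resonance equation in two dimensions without rotation. There, local well-posedness is proved after cutting off the frequencies near zero and near half the buoyancy frequency. It is also shown that, without the second cutoff, the collision operator is unbounded on polynomially weighted $L^\infty$ spaces. For other wave systems, with radial dispersion relations, see \cite{GIT,AL,DIP} on well-posedness and ill-posedness, and \cite{EV,ST} on cascades and blow-up of radial solutions. We know of no result on either question for the three-dimensional internal wave equation.

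We consider that equation here. Let $F>0$ be the Coriolis parameter and $N>2F$ the buoyancy frequency. For $k\in\RR^3$ with polar angle $\theta$, measured from the vertical, and azimuth $\varphi$, the dispersion law is
\begin{equation}\label{disp}
\omega_k=\sqrt{N^2\sin^2\theta+F^2\cos^2\theta}\ \in[F,N].
\end{equation}
The law used in \cite{GST} is its hydrostatic limit at a fixed vertical wavenumber. The wave action density $f(t,k)\ge0$ solves
\begin{equation}\label{WKE}
\partial_tf=Q[f],\qquad f(0,k)=\fin(k),
\end{equation}
\begin{equation}\label{Q}
Q[f](k)=\iint_{\RR^6}\Big[R_{k,k_1,k_2}-R_{k_1,k,k_2}-R_{k_2,k,k_1}\Big]dk_1dk_2,
\end{equation}
where, with $f_j=f(t,k_j)$,
\[
R_{k,k_1,k_2}=|V_{k,k_1,k_2}|^2\,\delta(k-k_1-k_2)\,\delta(\omega_k-\omega_{k_1}-\omega_{k_2})\,(f_1f_2-ff_1-ff_2).
\]
To write the kernel, let $e_\theta,e_\varphi$ be the spherical unit vectors at $k$. The velocity and the scaled buoyancy of a plane wave form the unit vector
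\begin{equation}\label{X}
X_k=(\mathbf u_k,b_k)=\frac1{\sqrt2}\Big(e_\theta-\frac{iF\cos\theta}{\omega_k}\,e_\varphi,\ \frac{iN\sin\theta}{\omega_k}\Big)\in\mathbb C^4,\qquad X_{-k}=X_k.
\end{equation}
Projecting the advection term on $X_k$ gives, up to a constant absorbed in the time variable,
\begin{equation}\label{V}
V_{k,k_1,k_2}=\Big(\frac{\omega_{k_1}\omega_{k_2}}{\omega_k}\Big)^{1/2}\Big[(k\cdot\mathbf u_{k_1})(X_{k_2}\cdot\overline{X_k})+(k\cdot\mathbf u_{k_2})(X_{k_1}\cdot\overline{X_k})\Big].
\end{equation}

We also use a near-resonance, viscous approximation in the spirit of \cite{GST}. For small $\eps>0$, let $\mathcal L_\eps$ be any bounded probability density supported in $[-\eps,\eps]$, and let $0\le\nu\le\eps$. Define $R^\eps_{k,k_1,k_2}$ by replacing the frequency delta function with $\mathcal L_\eps(\omega_k-\omega_{k_1}-\omega_{k_2})\one_{|k|\le1/\eps}$. The approximate equation is
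\begin{equation}\label{WKEeps}
\partial_tf+2\nu|k|^2f=\iint_{\RR^6}\Big[\frac{\omega_{k_1}+\omega_{k_2}}{\omega_k}R^\eps_{k,k_1,k_2}-R^\eps_{k_1,k,k_2}-R^\eps_{k_2,k,k_1}\Big]dk_1dk_2.
\end{equation}
The first factor equals $1+O(\eps)$ and makes the collisions conserve the energy $\int\omega_kf\,dk$ exactly. We regard \eqref{WKE} as the case $\eps=0$.

In both cases the collision operator splits as $Q_{\rm gain}[f]-f\vartheta[f]$, where $\vartheta[f]$ is the collision frequency. A \emph{solution} on $[0,T]$ is a function $f\ge0$ with $\sup_t\|f(t)\|_{L^1}<\infty$ such that, for almost every $k$, both parts are integrable in time and the equation holds in integrated form.

Put $\jk=1+|k|$ and fix $s>5$. We use the moments and norms
\[
\fM_p[f]=\int_{\RR^3}\jk^pf\,dk,\qquad \|f\|_{\Psi}=\esssup_k\ \jk^se^{\Psi(k)}|f(k)|.
\]
The norm with $\Psi=0$ is that of $L^\infty_s$ and is written $\|f\|$. The Banach space with $\Psi=\rho\jk^\gamma$ is denoted by $Y_{\rho,\gamma}$.

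Our strategy rests on a parametrization of the resonant manifold by two frequencies and one azimuth. It shows that, with rotation, the only interaction between separated scales couples one long wave to two short waves of about half its frequency. This is the parametric subharmonic instability of \cite{MB}. The density of states of \eqref{disp} has a singularity $(N-\omega)^{-1/2}$. As a result, short waves of frequency close to $N/2$ grow at a rate of order $|k|^{1/2}$, and no waves grow faster. This is the three-dimensional counterpart of the unboundedness found in \cite{Xi}. Our three theorems determine its effect on the nonlinear dynamics. None of them assumes any symmetry.

\begin{theorem}[Local well-posedness]\label{T1}
Let $\gamma\in[\frac12,1]$, $\rho>0$, $\fin\ge0$ and $\|\fin\|_{Y_{\rho,\gamma}}\le A$. There is $c=c(N,F,s)>0$ such that \eqref{WKE} has a solution
\[
0\le f\in C^1\big([0,T];Y_{\rho/4,\gamma}\big),\qquad T=c\rho/A.
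\]
It conserves energy, and it is a Lipschitz function of $\fin$ in these norms. It is the only solution that is bounded in $Y_{\rho',1/2}$ for some $\rho'>0$.
\end{theorem}

The next theorem is our main result. Its assumption $N>8F$ covers the oceanic regime, where $N/F$ is typically $40$ or more (cf. \cite{SBS}).

\begin{theorem}[Instantaneous forward cascade]\label{T2}
Let $N>8F$, and let $\fin\in L^1(\RR^3)$ satisfy
\begin{equation}\label{tail}
\fin(k)\ge c_0e^{-|k|^\gamma}\qquad\text{for some }c_0>0,\ 0<\gamma<\tfrac12 .
\end{equation}
Let $p>\frac32$ and $T>0$ be arbitrary.
\begin{itemize}
\item[(i)] Equation \eqref{WKE} has no solution on $[0,T]$ with $\int_0^T\fM_p[f]\,dt<\infty$.
\item[(ii)] Equation \eqref{WKEeps} has a unique global solution $f^\eps$, and its energy is nonincreasing. There is $c>0$, independent of $\eps$, $\nu$ and $\mathcal L_\eps$, such that for all small $\eps$
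\[
\int_0^T\fM_p[f^\eps]\,dt\ge c\,\eps^{-c}.
\]
\end{itemize}
\end{theorem}

Let $E(t,\kappa)=\int_{|k|=\kappa}\omega_kf\,dS$ be the energy spectrum. The theorem says that a bound $\int_0^TE(t,\kappa)\,dt\le C\kappa^{-a}$ with $a>5/2$ fails for every solution of \eqref{WKE}, and cannot hold uniformly in $\eps$ for \eqref{WKEeps}. The Garrett--Munk slope is $a=2$. The case $p=2$ concerns the mean square gradient of velocity and buoyancy, whose time integral diverges at once in the limit $\eps\to0$.

Condition \eqref{tail} allows every power-law tail, and it holds on a dense set of nonnegative Schwartz functions. Part (i) with $p=2$ is valid for all $N>2F$ (Remark \ref{R:all}). Hence the exponent $\frac12$ in Theorem \ref{T1} cannot be lowered.

\begin{theorem}[Blow-up in finite time]\label{T3}
There are $T,c>0$ and a solution $f\ge0$ of \eqref{WKE} on $[0,T]$ such that
\[
\sup_{0\le t<T}\|f(t)\|_{Y_{c(T-t),1/2}}<\infty,\qquad \lim_{t\uparrow T}\|f(t)\|_{L^\infty_{s'}}=\infty\quad\text{for every }s'>s.
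\]
\end{theorem}

Thus a solution given by Theorem \ref{T1} can lose its rapid decay in finite time. Since $af(at,k)$ is a solution for every $a>0$, this happens for arbitrarily small data. The exponent $s$ may be arbitrarily close to the scale-invariant value $5$.

We do not prove that the slope $2$ is attained, nor that solutions of \eqref{WKE} with such shallow spectra exist. We also leave open whether compactly supported data can blow up.

The paper is organized as follows. Section \ref{S2} describes the resonant manifold and estimates the collision operator. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $N,F,s$. The mean value over a set $D$ is $\avg_D$.

\section{A priori estimates}\label{S2}

\subsection{Preliminaries}

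Fix $w_*\in(2F,N)$, with $w_*<N/4$ if $N>8F$, and let $\eps_0=\frac12\min(F,N-w_*,1)$. We always assume $\eps\le\eps_0$. For a detuning $|\zeta|\le\eps_0$, a \emph{triad} is a triple with
\[
k_0=k_1+k_2,\qquad \omega_0=\omega_1+\omega_2+\zeta,\qquad \omega_j:=\omega_{k_j}.
\]
Triads carry the measure $d\mu=\delta(\omega_0-\omega_1-\omega_2-\zeta)\,dk_1dk_2$ and the weight $W=|V_{k_0,k_1,k_2}|^2$. Both are symmetric in $k_1,k_2$. We call a triad \emph{near-inertial} if $\omega_1+\omega_2<w_*$, and \emph{regular} otherwise. Near-inertial triads have $N-\omega_0\gtrsim1$.

Write $k_j=r_j\hat k_j$, where $r_j\in\RR$ and $\hat k_j$ is a unit vector in the upper hemisphere, with angles $\theta_j\in[0,\frac\pi2]$ and $\varphi_j$. By \eqref{disp},
\begin{equation}\label{dk}
\sin\theta_j\asymp\sqrt{\omega_j-F},\qquad\cos\theta_j\asymp\sqrt{N-\omega_j},\qquad dk_j\asymp\frac{r_j^2\,dr_j\,d\omega_j\,d\varphi_j}{\sqrt{N-\omega_j}} .
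\end{equation}
Set $\phi=\varphi_2-\varphi_1\in(-\pi,\pi]$, $\alpha=|\hat k_1\times\hat k_2|$ and $b=(\omega_1+\omega_2-2F)^{1/2}$. All estimates below are uniform in $\zeta$.

\begin{lemma}\label{L:par}
Every triad satisfies
\begin{equation}\label{geom}
|k_1|\asymp|k_2|,\qquad|k_0|\asymp\alpha|k_1|,\qquad\alpha\asymp|\hat k_1-\hat k_2|\asymp b^{-1}|\omega_1-\omega_2|+b|\phi| .
\end{equation}
Up to dilations $k\mapsto rk$, $r\ne0$, and rotations about the vertical, almost every $(\omega_1,\omega_2,\phi)$ with $\omega_0<N$ corresponds to exactly two triads. Moreover $d\mu=dk_1\,d\sigma_1=dk_0\,d\sigma_0$, where $\sigma_j$ is a measure on the triads with given $k_j$, and on each of the two branches
\begin{equation}\label{sigma}
d\sigma_1\asymp\frac{|k_1|^3\,\alpha}{\sqrt{N-\omega_0}}\,d\omega_2\,d\phi,\qquad d\sigma_0\asymp\frac{|k_0|^3}{\alpha^5}\,d\omega_1\,d\phi .
\end{equation}
\end{lemma}

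\begin{proof}
For $j=1,2$ we have $\omega_0-\omega_j\ge F/2$. Hence
\begin{equation}\label{gap}
\cos^2\theta_j-\cos^2\theta_0\gtrsim1 ,
\end{equation}
so the angle between the lines $\RR k_0$ and $\RR k_j$ is bounded below. The law of sines gives the first two relations in \eqref{geom}. By \eqref{gap} we also have $\theta_1+\theta_2\le\pi-c$. Therefore
\[
\alpha\asymp|\hat k_1-\hat k_2|\asymp|\theta_1-\theta_2|+(\theta_1+\theta_2)|\phi|.
\]
Since $\theta_1+\theta_2\asymp b$ and $|\omega_1-\omega_2|\asymp|\sin^2\theta_1-\sin^2\theta_2|\asymp b|\theta_1-\theta_2|$, the third relation follows.

Fix $k_1$ and $\hat k_2\ne\hat k_1$. As $r_2$ runs through $\RR$, the line spanned by $k_0=k_1+r_2\hat k_2$ runs once through all lines of the plane of $\hat k_1,\hat k_2$, except $\RR\hat k_2$. Its angle $\psi\in\RR/\pi\mathbb Z$ in this plane satisfies
\[
|d\psi/dr_2|=\alpha|k_1|/|k_0|^2 .
\]
For a suitable origin of $\psi$ we have $\cos\theta_0=z|\cos\psi|$, where $z\ge\cos\theta_1$ depends only on the plane. By \eqref{gap}, the equation $\omega_{k_0}=\omega_1+\omega_2+\zeta$ has exactly two roots when its right side is less than $N$. At these roots,
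\[
|d\omega_{k_0}/d\psi|\asymp\cos\theta_0\sqrt{z^2-\cos^2\theta_0}\asymp\sqrt{N-\omega_0}.
\]
We have $dk_2\asymp r_2^2\,dr_2\,d\omega_2\,d\phi$, because $\omega_2\le N-F/2$. Integrating the delta function in $r_2$ gives
\[
d\sigma_1\asymp\frac{|k_2|^2|k_0|^2}{\alpha|k_1|\sqrt{N-\omega_0}}\,d\omega_2\,d\phi ,
\]
which is the first formula in \eqref{sigma}. It follows that
\[
d\mu\asymp\frac{|k_1|^6\alpha}{\sqrt{N-\omega_0}}\,\frac{dr_1}{|r_1|}\,d\varphi_1\,d\omega_1\,d\omega_2\,d\phi .
\]
On each branch, $r_0/r_1$ and $\varphi_0-\varphi_1$ depend only on $(\omega_1,\omega_2,\phi)$. We may therefore replace $|r_1|^{-1}dr_1\,d\varphi_1\,d\omega_2$ by $|r_0|^{-1}dr_0\,d\varphi_0\,d\omega_0$. Comparison with \eqref{dk} gives $d\sigma_0\asymp|k_1|^6|k_0|^{-3}\alpha\,d\omega_1d\phi$, which is the second formula.
\end{proof}

On regular triads $b\asymp1$, so that $\alpha\asymp|\omega_1-\omega_2|+|\phi|$. The next lemma contains all the bounds on the kernel that we need.

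\begin{lemma}\label{L:V}
We have $W\lesssim|k_0|^2$. There is $c_*>0$ such that $W\gtrsim|k_0|^2$ on at least one branch, whenever the triad is regular, $0<|\omega_1-\omega_2|\le c_*$ and $|\phi|\le c_*|\omega_1-\omega_2|$.
\end{lemma}

\begin{proof}
The upper bound is immediate from \eqref{V}. For the lower bound, note that $W/|k_0|^2$ is a continuous function of the three lines $\RR k_j$. On regular triads with $c_*$ small, $\theta_1$ stays away from $0$ and $\frac\pi2$. As $c_*\to0$, the point $\hat k_2$ tends to $\hat k_1$, and the great circle through them tends to the meridian of $\hat k_1$. On one branch, $\RR k_0$ then tends to the line with polar angle $\theta_0$ and azimuth $\varphi_1$. These limits are uniform by \eqref{gap}. By \eqref{X} and \eqref{V}, the limit of $W^{1/2}/|k_0|$ is
\[
\frac{\omega_1\sin(\theta_0-\theta_1)}{\sqrt{2\omega_0}}\Big[\cos(\theta_0-\theta_1)+\frac{F^2\cos\theta_0\cos\theta_1+N^2\sin\theta_0\sin\theta_1}{\omega_0\omega_1}\Big].
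\]
This is bounded below, because $c\le\theta_1\le\theta_0-c$ and $\theta_0\le\frac\pi2$.
\end{proof}

\subsection{Estimates of the collision operator}

By Lemma \ref{L:par},
\begin{equation}\label{split}
Q[f]=\int Wf_1f_2\,d\sigma_0+\cG[f]f+\cK[f]f-\vartheta[f]f,\qquad\vartheta=\vartheta_0+\vartheta_1,
\end{equation}
where an integral with respect to $\sigma_j$ is taken at $k_j=k$, and
\[
\cG[g]=2\int Wg_0\,d\sigma_1,\qquad\cK[g]f=2\int Wg_0f_2\,d\sigma_1,
\]
\[
\vartheta_0[g]=2\int Wg_1\,d\sigma_0,\qquad\vartheta_1[g]=2\int Wg_2\,d\sigma_1 .
\]
The function $\cG[g]$ is the rate at which a wave is amplified by waves of higher frequency. All three marginals of $\mu$ vanish on Lebesgue null sets, so these expressions make sense for functions defined almost everywhere.

The operator in \eqref{WKEeps} has the same form. In that case the measures are averaged against $\mathcal L_\eps(\zeta)d\zeta$ and restricted to $|k_0|\le1/\eps$, and $\sigma_0$ is multiplied by a factor in $[\frac12,2]$.

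\begin{lemma}\label{L:mass}
For every $L>0$,
\begin{equation}\label{mass}
\int_{|k_0|\le L}W\,d\sigma_1\lesssim L^{9/2}|k_1|^{1/2},\qquad\int_{|k_1|\le L}W\,d\sigma_0\lesssim|k_0|^2L^3 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $k_1$. We may assume $L\lesssim|k_1|$. Then $|k_0|\le L$ implies $\alpha\le a:=CL/|k_1|$, and we claim that
\[
\int_{\alpha\le a}(N-\omega_0)^{-1/2}d\omega_2\,d\phi\lesssim a^{3/2}.
\]
Near-inertial triads contribute $O(a^2)$, since $d\omega_2d\phi$ is comparable to the area element for $\hat k_2$. On regular triads, $\phi$ and $\omega_2$ lie in intervals of length $O(a)$, which gives $O(a\cdot a^{1/2})$. The first integral in \eqref{mass} is thus at most $CL^2|k_1|^3a^{5/2}$, as required.

Now fix $k_0$. Then $b$ is fixed, and by \eqref{geom} the set $\{\alpha\le a\}$ has $d\omega_1d\phi$-measure $O(a^2)$. Hence the triads with $\alpha\asymp a$ contribute $O(|k_0|^5a^{-3})$. Summing over dyadic $a\gtrsim|k_0|/L$ gives the second bound.
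\end{proof}

Let $B$ be the symmetric bilinear operator with $B(f,f)=Q[f]$.

\begin{proposition}\label{P:bil}
Let $\Psi=\rho\jk^\gamma$ with $0<\gamma\le1$, or $\Psi=\rho|k|$, where $\rho\ge0$. Then, with constants independent of $\Psi$,
\begin{equation}\label{bil}
|\vartheta[g]|\lesssim\|g\|,\qquad|\cG[g]|\lesssim|k|^{1/2}\|g\|,\qquad|B(g,f)|\lesssim\jk^{\frac12-s}e^{-\Psi}\|g\|_\Psi\|f\|_\Psi .
\end{equation}
The last bound holds separately for each of the four bilinear terms in \eqref{split}.
\end{proposition}

\begin{proof}
We use \eqref{geom} and \eqref{mass}, and sum over $L\in2^{\mathbb Z}$:
\[
|\vartheta_0[g]|\lesssim\|g\|\,|k|^2\sum_{L\gtrsim|k|}\frac{L^3}{(1+L)^s},\quad|\vartheta_1[g]|\lesssim\|g\|\frac{|k|^5}{\jk^{s}},\quad|\cG[g]|\lesssim\|g\|\,|k|^{\frac12}\sum_L\frac{L^{9/2}}{(1+L)^s}.
\]
Since $s>5$, the first two bounds follow. In each bilinear term, one factor is evaluated at a wavenumber $\gtrsim|k|$ and supplies $\jk^{-s}$. The other factor is integrated as above. The exponential weights supply $e^{-\Psi(k)}$, because $\Psi$ is even, nonnegative and subadditive.
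\end{proof}

\begin{remark}
Suppose that $0\le f\le|k|^{-a-2}$, which corresponds to an energy spectrum $\kappa^{-a}$. The same sums give the scale-invariant bound $\vartheta[f]+\cG[f]\lesssim|k|^{3-a}$ for $1<a<5/2$. The Garrett--Munk slope lies in this range, and Theorem \ref{T2} excludes all slopes beyond its upper end.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S3}

We use a weight that decreases in time, as in proofs of the Cauchy--Kowalevski theorem (cf. \cite{Caf}). Let $\lambda=C_*A$ with $C_*$ large, let $T=\rho/(2\lambda)$, and set
\[
\Psi_t=(\rho-\lambda t)\jk^\gamma,\qquad\|f\|_*=\sup_{t\le T}\|f(t)\|_{\Psi_t}.
\]
By \eqref{bil} there is $m\asymp A$ such that $|\vartheta[f]|\le m$ whenever $\|f\|_*\le2A$. Equation \eqref{WKE} is equivalent to $f=\Phi[f]$, where
\[
\Phi[f](t)=e^{-mt}\fin+\int_0^te^{-m(t-t')}\big(Q_{\rm gain}[f]+(m-\vartheta[f])f\big)(t')\,dt' .
\]
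If $f\ge0$ and $\|f\|_*\le2A$, then $\Phi[f]\ge0$. Since $\gamma\ge\frac12$,
\[
\int_0^t\jk^{1/2}e^{-\Psi_{t'}}dt'\le\lambda^{-1}e^{-\Psi_t}.
\]
Together with \eqref{bil}, this gives for $\|f\|_*,\|g\|_*\le2A$
\[
\|\Phi[f]\|_*\le A+CA^2/\lambda,\qquad\|\Phi[f]-\Phi[g]\|_*\le(CA/\lambda)\|f-g\|_* .
\]
For large $C_*$, the map $\Phi$ is a contraction of $\{f\ge0,\ \|f\|_*\le2A\}$. This proves existence and Lipschitz dependence.

By \eqref{bil}, $B$ is bounded from $Y_{\rho_1,\gamma}\times Y_{\rho_1,\gamma}$ to $Y_{\rho_2,\gamma}$ whenever $\rho_2<\rho_1$. Using this twice gives the regularity in time. Every term in \eqref{split} is integrable in $k$, so Fubini's theorem gives
\[
\int\omega_kQ[f]\,dk=\int W(f_1f_2-f_0f_1-f_0f_2)(\omega_0-\omega_1-\omega_2)\,d\mu=0 .
\]

Finally, the difference estimate does not use positivity. Applied on successive short intervals, it shows that two functions of either sign that solve \eqref{WKE} and are bounded in some $Y_{\rho',1/2}$ must coincide. In particular, any such function with nonnegative datum is nonnegative, since on each short interval it agrees with the solution constructed above. \qed

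\section{Proof of Theorem \ref{T2}}\label{S4}

For $\eps>0$, the collision operator in \eqref{WKEeps} is a bounded quadratic map on $L^1$, and $\|\vartheta[f]\|_{L^\infty}\le C(\eps,\mathcal L_\eps)\|f\|_{L^1}$. Picard iteration, with the term $mf$ added as above, gives a unique local nonnegative solution. Collisions conserve the energy and viscosity decreases it. The energy is comparable to the $L^1$ norm, so the solution is global, with an $L^1$ bound independent of $\eps$.

We now treat $\eps=0$ and $\eps>0$ together. Since $\fM_p$ increases with $p$, we may assume
\[
\beta:=2-p\in[\gamma,\tfrac12).
\]
Let $f$ be a solution on $[0,T]$ with
\[
M:=1+\int_0^T\fM_p[f]\,dt<\infty .
\]
In this section constants may also depend on $p,T,c_0$ and $\sup_t\|f(t)\|_{L^1}$, but not on $M$, $\eps$, $\nu$ or $\mathcal L_\eps$. For $K\ge1$ we define
\[
Z(K,w,\eta)=\int_0^T\!\!\int_{|k|\le K,\ |\omega_k-w|\le\eta}|k|^2f\,dk\,dt\ \le\ MK^\beta .
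\]
We first show that $Z(2,N,\eta)$ is at least of order $\eta^{1/2}$. We then show that $M<\infty$ forces it to be much smaller.

\subsection{Lower bound of the solution}

We have no pointwise control of $f$, so we average the entropy density $\log f$ over thin conical shells. Let $D$ be a bounded set of positive measure with $\int_0^T\avg_D\vartheta[f]\,dt<\infty$. For almost every $k\in D$, \eqref{split} gives $\partial_tf\ge(\cG[f]-\vartheta[f]-2\nu|k|^2)f$. Thus $f(\cdot,k)$ stays positive, and by Jensen's inequality
\begin{equation}\label{log}
\log\avg_Df(t)\ \ge\ \avg_D\log\fin+\int_0^t\avg_D\big(\cG[f]-\vartheta[f]-2\nu|k|^2\big)\,dt' .
\end{equation}

\begin{lemma}\label{L:loss}
Let $D=\{L/C_1\le|k|\le C_1L,\ \omega_k\in I\}$, where $C_1\ge2$ is fixed, $L\ge1$, and $I\subset[w_*+\eps,N]$ is an interval. Then
\[
\avg_D\vartheta_0[f]\lesssim L\int_{|k|\gtrsim L}|k|f\,dk\lesssim L^\beta\,\fM_p[f].
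\]
\end{lemma}

\begin{proof}
By \eqref{dk}, $|D|\asymp L^3\int_I(N-\omega)^{-1/2}d\omega$. By Lemma \ref{L:par},
\[
\int_D\vartheta_0[f]\,dk\lesssim\int f(k_1)\Big(\int\one_D(k_0)W\,d\sigma_1\Big)dk_1 .
\]
These triads are regular, so $|\phi|\lesssim\alpha\asymp L/|k_1|$. By \eqref{sigma}, the inner integral is at most
\[
CL^2|k_1|^3(L/|k_1|)^2\int_I(N-\omega)^{-1/2}d\omega\asymp L|k_1||D| .
\]
It vanishes unless $|k_1|\gtrsim L$. The last inequality of the lemma uses $p\ge1$.
\end{proof}

Below, $\eta_0>0$ is a small constant depending only on $N$ and $F$.

\begin{proposition}\label{P:low}
If $\eps\le\eta_0$ and $0<\eta\le\eta_0$, then $Z(2,N,\eta)\gtrsim M^{-2}\eta^{1/2}$.
\end{proposition}

\begin{proof}
Take $D=\{\frac12\le|k|\le2,\ \omega_k\ge N-\eta\}$, so that $|D|\asymp\eta^{1/2}$. On $D$ we have $\vartheta_1[f]=0$, because every triad has $\omega_1\le N-F/2$. Lemma \ref{L:loss} gives $\avg_D\vartheta[f]\lesssim\fM_1[f]$. Let $t_1=TM^{-2}$. By H\"older's inequality and $p>\frac32$,
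\[
\int_0^{t_1}\fM_1[f]\,dt\lesssim t_1^{1-1/p}M^{1/p}\lesssim M^{(3-2p)/p}\le1 .
\]
Now \eqref{log} gives $\avg_Df(t)\gtrsim1$ for $t\le t_1$. We conclude by integrating over $[0,t_1]\times D$.
\end{proof}

\subsection{Upper bound on narrow frequency bands}

A narrow band at frequency $w$ strongly amplifies short waves of frequency $w/2$. The next proposition shows that this can be offset only by another narrow band, at frequency $N-w/2$.

\begin{proposition}\label{P:rec}
Let $w\in[\frac N2,N]$, $K\ge1$, $0<\eta\le\eta_0$, and suppose that $L:=K/\eta\le\eps^{-1/2}$. Then
\begin{equation}\label{rec}
\eta^{-1}Z(K,w,\eta)\lesssim ML^\beta+\sum_{j\ge0}(2^j\eta)^{-1/2}\,Z\big(CL,\,N-\tfrac w2,\,2^j\eta\big).
\end{equation}
\end{proposition}

\begin{proof}
The assumptions imply $\eps\le\eta$ and $K\le1/\eps$. With a large constant $C_1$, let
\[
D=\{L/C_1\le|k|\le C_1L,\ |\omega_k-\tfrac w2|\le2\eta\},\qquad|D|\asymp L^3\eta\ge1 .
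\]

\textbf{Step 1: The gain.} Fix $k_0$ with $|k_0|\le K$ and $|\omega_0-w|\le\eta$, and put $a=|k_0|/L\le\eta$. Consider the triads with
\[
a\le|\omega_1-\omega_2|\le2a,\qquad|\phi|\le c_*a .
\]
They are regular and have $\alpha\asymp a$. Hence $|k_1|\asymp L$. Also $2\omega_1=\omega_0-\zeta+(\omega_1-\omega_2)$, so $k_1\in D$. By \eqref{sigma} and Lemma \ref{L:V},
\[
\int\one_D(k_1)W\,d\sigma_0\gtrsim|k_0|^5a^{-3}=|k_0|^2L^3 .
\]
Since $\int_D\cG[f]\,dk=2\int\one_D(k_1)Wf_0\,d\mu$, we obtain
\begin{equation}\label{gain}
\int_0^T\avg_D\cG[f]\,dt\gtrsim\eta^{-1}Z(K,w,\eta).
\end{equation}

\textbf{Step 2: The loss.} Lemma \ref{L:loss} applies to $D$, because $w/2\ge N/4>w_*$. So the contribution of $\vartheta_0$ to \eqref{log} is $O(ML^\beta)$. By the symmetry in $k_1,k_2$,
\[
\int_D\vartheta_1[f]\,dk=2\int f(k_1)\Big(\int\one_D(k_2)W\,d\sigma_1\Big)dk_1 .
\]
The inner integral vanishes unless $|k_1|\asymp L$. With $w'=N-w/2$, it is at most
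\[
CL^5\int_{|\omega_2-w/2|\le2\eta}|N-\omega_1-\omega_2-\zeta|^{-1/2}d\omega_2\lesssim\frac{L^5\eta}{(\eta+|\omega_1-w'|)^{1/2}} .
\]
Therefore
\begin{equation}\label{loss}
\avg_D\vartheta_1[f]\lesssim\int_{|k|\asymp L}\frac{|k|^2f}{(\eta+|\omega_k-w'|)^{1/2}}\,dk .
\end{equation}
A dyadic decomposition in $|\omega_k-w'|$ bounds the time integral of \eqref{loss} by the sum in \eqref{rec}.

\textbf{Step 3: Conclusion.} We have $\avg_Df(T)\lesssim1$ and $\nu L^2\le1$. By \eqref{tail}, $\avg_D\log\fin\ge-CL^\gamma\ge-CL^\beta$. Inserting these bounds and Steps 1 and 2 in \eqref{log} at $t=T$ gives \eqref{rec}.
\end{proof}

\subsection{End of the proof}

For $d\ge0$ and $0<\kappa\le\frac12$, let $H(d,\kappa)$ be the statement
\[
Z(K,w,\eta)\lesssim MK^\beta\eta^d\quad\text{for all }w\in[\tfrac N2,N],\ K\ge1,\ \eta>0\text{ with }K/\eta\le\eps^{-\kappa}.
\]
For $\eps=0$ the last condition is void. The bound is trivial for $\eta\ge\eta_0$. Moreover $H(0,\frac12)$ holds, and $H(d,\kappa)$ implies $H(d',\kappa)$ for $0\le d'\le d$. We claim that
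\begin{equation}\label{boot}
H(d,\kappa)\text{ and }d<\tfrac12\quad\Longrightarrow\quad H\big(d+\tfrac12-\beta,\ \kappa/3\big).
\end{equation}
Let $\eta\le\eta_0$ and $L=K/\eta\le\eps^{-\kappa/3}$. Then $CL/\eta\le L^3\le\eps^{-\kappa}$, and $N-w/2\in[\frac N2,N]$. So $H(d,\kappa)$ applies to every term of the sum in \eqref{rec}. The sum converges because $d<\frac12$, and we get
\[
Z(K,w,\eta)\lesssim\eta\cdot ML^\beta\eta^{d-1/2}=MK^\beta\eta^{d+\frac12-\beta}.
\]
This proves \eqref{boot}.

Each use of \eqref{boot} increases $d$ by $\frac12-\beta>0$. If we land exactly on $d=\frac12$, we lower $d$ slightly and use \eqref{boot} once more. After finitely many steps we reach $H(d,\kappa)$ with $d>\frac12$, where $d$ and $\kappa$ depend only on $\beta$. Comparison with Proposition \ref{P:low} gives
\[
M^3\gtrsim\eta^{\frac12-d}\qquad\text{whenever }\eta>0\text{ and }2\eps^\kappa\le\eta\le\eta_0 .
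\]
For $\eps=0$, letting $\eta\to0$ contradicts $M<\infty$. This is (i). For small $\eps>0$, the choice $\eta=2\eps^\kappa$ gives (ii). \qed

\begin{remark}\label{R:all}
Part (i) holds with $p=2$ for every $N>2F$. The proof of Proposition \ref{P:low} is unchanged. In the proof of Proposition \ref{P:rec}, take $w=N$ and $K=2$. Without the restriction on $\phi$, the proof of Lemma \ref{L:loss} gives $\avg_D\vartheta_0[f]\lesssim\fM_2[f]$ for every interval $I$. The time integral of \eqref{loss} is $o(\eta^{-1/2})$ as $\eta\to0$, by dominated convergence, and $L^\gamma=o(\eta^{-1/2})$. Hence $Z(2,N,\eta)=o(\eta^{1/2})$, which contradicts Proposition \ref{P:low}.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S5}

We add to a compactly supported datum a sequence of exponentially small packets of short waves, each tuned to reach polynomial size at time $T$. Producing a singularity from an ill-posed linearization is familiar for vortex sheets (cf. \cite{CO}). Bounding the nonlinear terms by the growth of the linear mode is the method of \cite{Gre}. The main task here is to make the upper and lower bounds on that growth nearly equal.

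\subsection{The choice of the long waves}

For $0<\delta<\frac12$, let
\[
f_*(k)=|k|^{-9/2}\one_{\delta\le|k|\le1},\qquad\chi(k)=1+\big(\delta+|k|\,|\omega_k-\tfrac N2|\big)^{-1/4},
\]
\[
\lambda_*=\lim_{K\to\infty}\ \esssup_{|k|\ge K}\ |k|^{-1/2}\cG[f_*](k).
\]
The number $\lambda_*$ is finite by \eqref{bil}. For this profile, the multiplication by $\cG[f_*]$ dominates the integral operator $\cK[f_*]$.

\begin{lemma}\label{L:pump}
There are $c,C_0>0$, independent of $\delta$, such that for small $\delta$
\[
\lambda_*\ge c\log(1/\delta),\qquad\cK[f_*]\chi\le C_0|k|^{1/2}\chi\quad\text{for large }|k|.
\]
\end{lemma}

\begin{proof}
Let $K=|k_1|$ be large, and put $x=K(\omega_1-\frac N2)$ and $y=K(\omega_2-\frac N2)$. Then $N-\omega_0=|x+y|/K$. If $\delta\le|k_0|\le1$, we have $\delta/K\lesssim\alpha\lesssim1/K$ and $|x-y|\le C$. By \eqref{sigma},
\begin{equation}\label{pump}
Wf_*(k_0)\,d\sigma_1\lesssim\alpha^{-3/2}|x+y|^{-1/2}\,dy\,d\phi .
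\end{equation}
The reverse inequality holds on the branch given by Lemma \ref{L:V}.

For the first claim, let $|x|\le\delta$. Restrict the integral to $-c'\le y\le-C'\delta$ and $|\phi|\le c_*|x-y|/K$, with $c'$ small and $C'$ large. There $\alpha\asymp|y|/K$ and $|k_0|\asymp|y|$, so $\delta\le|k_0|\le1$. Hence
\[
\cG[f_*](k_1)\gtrsim K^{1/2}\int_{C'\delta}^{c'}\frac{dy}{y}\gtrsim K^{1/2}\log(1/\delta).
\]

For the second claim, suppose first that $|x|\ge C+1$. Then $|x+y|\ge1$ and $\chi(k_2)\lesssim1$. The set $\{\alpha\le a\}$ has $dy\,d\phi$-measure $O(Ka^2)$, so \eqref{pump} has integral $O(K^{1/2})$.

If $|x|<C+1$, the triads are regular, $|y|\lesssim1$, and $\alpha\gtrsim(\delta+|x-y|)/K+|\phi|$. Integrating \eqref{pump} in $\phi$ gives
\[
\cK[f_*]\chi\lesssim K^{1/2}\int_\RR\frac{dy}{(\delta+|x-y|)^{1/2}\,|x+y|^{1/2}\,(\delta+|y|)^{1/4}}\lesssim\frac{K^{1/2}}{(\delta+|x|)^{1/4}} .
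\]
For the last step, rescale so that $\delta+|x|=1$. Then either $\delta\ge\frac12$, or the three integrable singularities at $x,-x,0$ are separated. The integrand decays like $|y|^{-5/4}$.
\end{proof}

We fix $\delta$ so that $\lambda_*\ge50C_0$. From now on constants may depend on $\delta$. In particular $\chi\asymp1$.

\subsection{Adding one packet}

Let $\eta\in(0,1)$ be a small constant, chosen in Step 2 below and depending only on $N,F,s,\delta$. Let $\mathcal S_T$ be the set of solutions $g\ge0$ of \eqref{WKE} on $[0,T]$ such that
\begin{itemize}
\item[(S1)] $g(0)\ge f_*$;
\item[(S2)] $\|g(t)-f_*\|\le\eta$ for $t\le T$;
\item[(S3)] $g(t,k)\le C_ge^{-r|k|}$ for some $C_g,r>0$.
\end{itemize}
By \eqref{bil}, these solutions are $C^1$ in time with values in $L^\infty_s$, and $\vartheta[g]\le m$ with $m$ independent of $g$ and $T$. By Theorem \ref{T1} with $\gamma=1$, we can fix $T\le1$ such that $e^{-mT}\ge0.99$ and such that the solution $g^{(0)}$ with datum $f_*$ belongs to $\mathcal S_T$, with $\eta/2$ in (S2). We write $\tau=T-t$.

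\begin{proposition}\label{P:step}
There are $P_0,C_2>0$ with the following property. Let $g\in\mathcal S_T$ and $0<P\le P_0$. There are arbitrarily large $K$ for which \eqref{WKE} has a solution $\tilde g\ge0$ on $[0,T]$ satisfying {\rm(S1)}, {\rm(S3)} and
\begin{equation}\label{step}
|\tilde g-g|\le C_2P\jk^{-s}e^{-0.9\lambda_*\tau|k|^{1/2}},\qquad\|\tilde g(T)\one_{|k|\ge K/2}\|\ge P/2 .
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $\lambda_*$, there are arbitrarily large $K$ and sets $U\subset\{K\le|k|\le K+1\}$ of positive measure on which
\[
\cG[f_*]\ge0.99\lambda,\qquad\lambda:=\lambda_*K^{1/2}.
\]
Let $\cA=\{0.95K\le|k|\le1.05K\}$. Only constants with a subscript $g$ depend on $g$, and $o(1)$ refers to $K\to\infty$ with $g$ fixed.

\textbf{Step 1: The linear packet.} The operator
\[
\cP_tv=\one_\cA\big(\cG[g(t)]v+\cK[g(t)]v\big)
\]
is bounded and positivity preserving on $L^\infty(\cA)$, whose elements we extend by zero. Since $\partial_tg+mg\ge0$, the operator $\partial_t\cP_t+m\cP_t$ also preserves positivity. Let $v$ and $h$ solve
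\[
\partial_tv=\cP_tv,\qquad\partial_th=\cP_th-\vartheta[g]h,\qquad v(0)=h(0)=a\one_U .
\]
By comparison, $0\le0.99v\le h\le v$. We choose $a>0$ so that $\|h(T)\|=P$.

We claim that $v$ grows at nearly the maximal rate at every point. The function $q=\cP_tv-0.99\lambda e^{-mt}v$ is nonnegative at $t=0$, by (S1) and the choice of $U$. It satisfies
\[
\partial_tq=(\cP_t-m)q+(\partial_t\cP_t+m\cP_t)v\ge(\cP_t-m)q .
\]
Hence $q\ge0$, which gives $\partial_tv\ge0.98\lambda v$. Therefore
\begin{equation}\label{h1}
\|h(t)\|\le2Pe^{-0.98\lambda\tau}.
\end{equation}
On a triad, $\big||k_1|-|k_2|\big|\le|k_0|$. So by (S3) and \eqref{bil}, $\cP_t$ has norm at most $C_gK^{1/2}$ on $L^\infty(\cA)$ with the weight $e^{\frac r2||k|-K|}$. Gronwall's inequality gives, for large $K$,
\begin{equation}\label{h2}
h(t,k)\le Pe^{-c_gK}\qquad\text{if }\big||k|-K\big|\ge K/40 .
\end{equation}

\textbf{Step 2: An envelope for the remainder.} Define
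\[
\Psi_t=(1+0.6\lambda\tau)\frac{|k|}K,\qquad\cE=\chi\,\jk^{-s}e^{-0.6\lambda\tau-\Psi_t},\qquad\Lambda=0.6\lambda\Big(1+\frac{|k|}K\Big).
\]
Then $\partial_t\cE=\Lambda\cE$, and so
\begin{equation}\label{env}
\int_0^t\Lambda\cE\,dt'\le\cE,\qquad\Lambda\ge1.2\lambda_*|k|^{1/2},\qquad\Lambda\ge0.6\lambda .
\end{equation}
Note that $\Psi_t=o(1)|k|$. Let $\|u\|_*=\sup_t\esssup_k|u|/\cE$. By \eqref{h1} and the definition of $\cA$,
\begin{equation}\label{h3}
\|h(t)\|_{\Psi_t}\lesssim Pe^{-0.35\lambda\tau},\qquad\|u(t)\|_{\Psi_t}\lesssim\|u\|_*e^{-0.6\lambda\tau}.
\end{equation}

We claim that for large $K$
\begin{equation}\label{lin}
|2B(g,u)|\le0.95\,\Lambda\cE\,\|u\|_* .
\end{equation}
Assume $\|u\|_*=1$. If $|k|$ exceeds a fixed constant, then $2B(f_*,u)=\cG[f_*]u+\cK[f_*]u$. Indeed, by \eqref{geom}, every other term evaluates $f_*$ at a wavenumber $\gtrsim|k|$. In $\cK[f_*]u$ we have $|k_0|\le1$, so the value of $\cE/\chi$ at $k_2$ is at most twice its value at $k$. By Lemma \ref{L:pump}, for such $k$,
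\[
|2B(f_*,u)|\le(1.01\lambda_*+2C_0)|k|^{1/2}\cE\le1.05\lambda_*|k|^{1/2}\cE .
\]
For bounded $k$, \eqref{bil} gives $|B(f_*,u)|\lesssim\cE$. Next, $\|g-f_*\|_{\Psi_t}\le\eta+o(1)$ by (S2) and (S3). By \eqref{bil}, we can therefore fix $\eta$ so small that
\[
|2B(g-f_*,u)|\le0.05\lambda_*\jk^{1/2}\cE .
\]
In total $|2B(g,u)|\le(1.1\lambda_*|k|^{1/2}+C)\cE$, and \eqref{lin} follows from \eqref{env}.

\textbf{Step 3: The error of the linear packet.} By \eqref{split}, the function $S=2B(g,h)-\partial_th$ equals
\[
S=-\vartheta[h]g+\Big(2\int Wg_1h_2\,d\sigma_0+\cG[h]g+\cK[h]g\Big)+\one_{\cA^c}\,\cK[g]h .
\]
By \eqref{bil}, \eqref{h1} and (S3), the first term is bounded by $C_gP\cE=o(1)P\Lambda\cE$. In the parentheses, $g$ is evaluated only at wavenumbers $\gtrsim K$, by \eqref{geom}. In the last term, either $|k_0|\ge K/40$ or $\big||k_2|-K\big|\ge K/40$. By \eqref{bil}, (S3) and \eqref{h2}, these two contributions are bounded by
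\[
C_gPe^{-c_gK}\jk^{\frac12-s}e^{-\Psi_t}.
\]
Since $\lambda T=o(K)$, we conclude that $|S|\le o(1)P\Lambda\cE$.

\textbf{Step 4: The fixed point.} The function $\tilde g=g+h+u$ solves \eqref{WKE} if
\[
u(t)=\int_0^t\big(2B(g,u)+Q[h+u]+S\big)\,dt' .
\]
Since $2\cdot0.35>0.6$, \eqref{bil} and \eqref{h3} give $|Q[h+u]|\lesssim(P+\|u\|_*)^2\Lambda\cE$. By \eqref{env} and \eqref{lin}, the right side has $\|\cdot\|_*$-norm at most
\[
0.95\|u\|_*+C(P+\|u\|_*)^2+o(1)P .
\]
In the same way, its Lipschitz constant on $\{\|u\|_*\le P\}$ is at most $0.95+CP$. For $P_0$ small and $K$ large, there is thus a fixed point with $\|u\|_*\lesssim P^2$.

We have $\tilde g(0)=g(0)+a\one_U$ and $\cE\lesssim e^{-|k|/K}$, so (S1) and (S3) hold. By the last paragraph of Section \ref{S3}, $\tilde g\ge0$. The first bound in \eqref{step} follows from \eqref{h3} and
\[
\lambda\big(0.35+0.6|k|/K\big)\ge0.9\lambda_*|k|^{1/2}.
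\]
The second follows from $\tilde g(T)\ge h(T)-|u(T)|$ and $\|u(T)\|\lesssim P^2$.
\end{proof}

\subsection{End of the proof}

Let $P_j=P_1^{\,j}$ for $j\ge1$, with $P_1\le P_0$ so small that
\[
C_2\sum_{j\ge1}P_j\le\eta/2,\qquad C_2\sum_{i>j}P_i\le P_j/4 .
\]
Starting from $g^{(0)}$, we obtain $g^{(j)}$ by applying Proposition \ref{P:step} to $g^{(j-1)}$, with $P=P_j$ and some $K=K_j\ge2^{j^2}$. The first inequality above preserves (S2), so every $g^{(j)}$ lies in $\mathcal S_T$.

By \eqref{step}, the sequence converges in $C([0,T];L^\infty_s)$ to a function $f\ge0$. It solves \eqref{WKE}, by \eqref{bil}. Also by \eqref{step}, $f(t)$ is bounded in $Y_{c(T-t),1/2}$ with $c=0.9\lambda_*$, and
\[
\|f(T)\one_{|k|\ge K_j/2}\|\ge P_j/4\qquad\text{for every }j.
\]
By continuity in $L^\infty_s$, for $s'>s$ and every $j$,
\[
\liminf_{t\uparrow T}\|f(t)\|_{L^\infty_{s'}}\ge(K_j/2)^{s'-s}P_j/4 .
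\]
The right side tends to infinity with $j$. This proves Theorem \ref{T3}. \qed

\end{document}
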